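\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewenvironment{proof}[1][Proof]{\par\noindent #1:\ }{\hfill$\Box$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\rad}{\mathfrak r}

\begin{document}

\begin{center}
{\LARGE\bf The D(2) property and algebraic\\[1mm] 2-complexes over finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Wall's D(2) problem is open for finite fundamental groups. Over an arbitrary finite group we classify the algebraic 2-complexes of each Euler characteristic $\chi\ge2$ by a quotient of $K_1$ of an explicit finite ring. We show that they are all geometric once the group has a single efficient presentation from which a relator can be deleted leaving a finite group. This and a second criterion give the D(2) property for the simple groups $\PSL_2(p)$, the Sylow subgroups of symmetric groups, the extraspecial groups of order at least $p^5$, and $G\times(\Z/p)^r$ for every finite group $G$ and all large $r$. We do not settle the problem for all finite groups.
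\end{quote}

\noindent{\bf MSC} 57M20, 57M05, 20C05 \hfill {\bf Keywords} D(2) problem, efficient presentations

\section{Introduction}

A group has the D(2) property if every finite, cohomologically 2-dimensional 3-complex with that fundamental group is homotopy equivalent to a finite 2-complex. The question of which groups have it goes back to Wall \cite{Wall}. Infinite groups without it have recently been found \cite{OAI,BBMN,Iv}. For finite groups the question has been treated one family at a time. The known cases include abelian groups \cite{Br,La}, dihedral groups \cite{Jo,Ma1,MO}, the subgroups of $SO(3)$ \cite{Ham}, and certain groups with periodic cohomology \cite{Jo,Ni}; see also \cite{HN,ES}. As far as we know, $A_5$ is the only non-abelian simple group among them.

The proof for $D_8$ in \cite{Ma1} combines a calculation of the Swan map with a cancellation theorem special to that group. We replace both steps by an argument valid for every finite group. Throughout, $G$ is finite, $R=\Z G$, modules are left modules, and $[v,w]=vwv^{-1}w^{-1}$. We write $d(H)$ for the least number of generators of a group $H$.

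\begin{defn}
An {\it algebraic 2-complex} $X$ over $G$ is a complex $F_2\to F_1\to F_0$ of finitely generated free $R$-modules with $H_0(X)=\Z$ and $H_1(X)=0$. We put $\pi_2(X)=H_2(X)$, and write $\chi(X)$ for the alternating sum of the ranks. Two such complexes are {\it equivalent} if they are chain homotopy equivalent over $R$. We call $X$ {\it geometric} if it is equivalent to the complex arising from a finite presentation of $G$.
\end{defn}

\begin{prop}[\cite{Jo,Ma2}]\label{john}
$G$ has the D(2) property if and only if every algebraic 2-complex over $G$ is geometric.
\end{prop}

The group $H_2(\Z\otimes_R X)$ is free of rank $\chi(X)-1$ and maps onto $H_2(G)$. Hence
\begin{equation}\label{bound}
\chi(X)\ge 1+d(H_2(G)).
\end{equation}
A presentation with $d$ generators and $k$ relators has $\chi=1-d+k$. It is {\it efficient} if it attains the bound (\ref{bound}), and {\it balanced} if $k=d$.

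\begin{defn}
Let $I(X)$ be the two-sided ideal of $R$ generated by the coordinates of the elements of $\pi_2(X)\subset F_2$. Put
$$\Lambda=R/I(X),\qquad B(G,\chi)=\operatorname{coker}\big(K_1(R)\to K_1(\Lambda)\big),\qquad \chi=\chi(X).$$
\end{defn}

We will see that $I(X)$ depends only on $G$ and $\chi$. Recall that $G$ satisfies the {\it Eichler condition} if no simple factor of $\Q G$ is a totally definite quaternion algebra. Equivalently, $G$ has no binary polyhedral quotient.

\begin{thm}\label{A}
Let $X_0$ be an algebraic 2-complex over a finite group $G$, and let $\chi=\chi(X_0)$.

(i) If $\chi\ge2$, then $\Lambda$ is finite, and the equivalence classes of algebraic 2-complexes of Euler characteristic $\chi$ are in bijection with $B(G,\chi)$.

(ii) If $\chi=1$ and $G$ satisfies the Eichler condition, then these classes inject into $B(G,1)$.
\end{thm}

There is no Eichler condition in (i). Given a presentation $\langle x_1,\dots,x_d\mid r_1,\dots,r_k\rangle$, let $\Gamma_j$ denote the group obtained by deleting the relator $r_j$.

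\begin{thm}\label{B}
Suppose that the finite group $G$ has a presentation with $k>d$ for which one of the following holds.

(i) $\Gamma_k$ is finite.

(ii) $r_k=[v,w]$, where $v$ has finite order in $\Gamma_k$. Also $G$ is normally generated by a set of words, each of which commutes with $r_j$ in $\Gamma_j$ for some $j$.

\noindent Then every algebraic 2-complex over $G$ with $\chi\ge1-d+k$ is geometric. In particular, if the presentation is efficient, then $G$ has the D(2) property.
\end{thm}

\begin{thm}\label{C}
The following groups have the D(2) property. Here $p$ is a prime.

(a) $\widetilde G/Z$, where $\widetilde G$ is a finite group with a balanced presentation and $Z\ne1$ is a central subgroup contained in $[\widetilde G,\widetilde G]$. These include $\PSL_2(p)$ for all $p\ge5$.

(b) $\SL_2(p)$ for all $p\ge7$.

(c) $G\times(\Z/p)^r$, for every finite group $G$ and all sufficiently large $r$.

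(d) $G\times H$ and $G\wr\Z/p^e$ $(e\geq 1)$, where $G,H$ are non-trivial $p$-groups with efficient presentations on minimal generating sets. Also every Sylow subgroup of a symmetric group.

(e) The extraspecial groups of order at least $p^5$.
\end{thm}

The group $D_8$ is a case of both (a) and (d). By (c), every finite group is a direct factor of a finite group with the D(2) property.

Theorem \ref{A} is an explicit form of the classification of Browning \cite{Br}, developed in \cite{GL,La}. The passage from local to global equivalence is Browning's idea. His obstruction group is defined in terms of the self-equivalences of a localized complex, and we compute it. Torsion invariants over the quotient by an ideal such as $I(X)$ are due to Lustig \cite{Lu}; the point here is that the invariant is complete. Case (ii) of Theorem \ref{B} uses Metzler's substitution of $[v^q,w]$ for $[v,w]$ \cite{Me}. Harlander \cite{Har} showed that direct products with large abelian groups can be made efficient, and efficient presentations of wreath products appear in \cite{DJ}.

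Three things remain open in general. We do not know whether the least Euler characteristic of an algebraic 2-complex is always attained by a presentation. When it is, we can realize all of $B(G,\chi)$ only under hypotheses such as those of Theorem \ref{B}. Finally, Theorem \ref{A} does not cover $\chi=1$ when the Eichler condition fails.

We prove Theorem \ref{A} in \S2, Theorem \ref{B} in \S3 and Theorem \ref{C} in \S4.

\section{A complete invariant}

Fix generators $x_1,\dots,x_d$ of $G$, not necessarily distinct, with $d\ge3$. Let $M$ be the kernel of the map $R^d\to R$ sending the basis to the elements $x_i-1$. This is the relation module. A surjection $f\colon R^k\to M$ gives an algebraic 2-complex
$$X(f):\quad R^k\to R^d\to R$$
with $\chi=1-d+k$. By (\ref{bound}) we have $k\ge d\ge3$. Writing $J=\ker f$, semisimplicity gives
\begin{equation}\label{rat}
\Q J\oplus\Q\cong(\Q G)^{\chi}.
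\end{equation}

We use the following stability theorems \cite{Ba,Va}. Stably free $R$-modules of rank at least 2 are free. If a ring $A$ is finitely generated as an abelian group and $k\ge3$, then $\GL_k(A)\to K_1(A)$ is onto, and its kernel is the elementary subgroup $E_k(A)$. If $A$ is finite, then $A^\times\to K_1(A)$ is onto.

\begin{prop}\label{normal}
Every algebraic 2-complex is equivalent to some $X(f)$. Two complexes $X(f)$, $X(f')$ of the same Euler characteristic are equivalent if and only if $f'=fg$ for some $g\in\GL_k(R)$.
\end{prop}

\begin{proof}
Given $X$, lift the identity of $\Z$ to maps $\psi_0\colon R\to F_0$ and $\psi_1\colon R^d\to F_1$ commuting with the boundaries. Let $P=\{(y,m)\in F_2\oplus M:\partial y=\psi_1m\}$. The mapping cone gives an exact sequence
$$0\to P\to F_2\oplus R^d\to F_1\oplus R\to F_0\to0 .$$
So $P$ is stably free of rank $\chi(X)+d-1\ge3$, and hence free. The projection $f\colon P\to M$ is onto. The projection $P\to F_2$, together with $\psi_1$ and $\psi_0$, induces isomorphisms on homology, so it is an equivalence $X(f)\to X$.

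Now take an equivalence $X(f')\to X(f)$. After a change of sign it induces the identity on $\Z$. After a chain homotopy it is then the identity in degrees 0 and 1. Its component $g$ in degree 2 satisfies $fg=f'$, and is invertible by the five lemma. The converse is clear.
\end{proof}

\begin{lem}\label{cock}
An $R$-module $V$ is annihilated by $I(X)$ if and only if the natural injection $H^2(G;V)\to H^2(X;V)$ is onto. Hence equivalent complexes have the same ideal.
\end{lem}

\begin{proof}
The image consists of the classes of the maps $F_2\to V$ that vanish on $\pi_2(X)$. All maps $F_2\to V$ do so precisely when the coordinates of $\pi_2(X)$ annihilate $V$. For the last statement take $V=R/I(X)$.
\end{proof}

A subscript $p$ will denote $p$-adic completion.

\begin{lem}\label{local}
Let $f,f'\colon R^k\to M$ be surjections. For each prime $p$ there is $g_p\in\GL_k(R_p)$ with $f'=fg_p$. Hence $I=I(X)$ depends only on $\chi(X)$.
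\end{lem}

\begin{proof}
Over $R_p$, each surjection is the direct sum of a projective cover of $M_p$ and the zero map on a projective complement. The two complements are isomorphic by the Krull--Schmidt theorem. This gives $g_p$. It follows that the ideals of $X(f)$ and $X(f')$ have the same completions, so they are equal.
\end{proof}

Since $J\subset IR^k$, every surjection $f$ induces an isomorphism $\bar f\colon\Lambda^k\to M/IM$.

\begin{defn}
Let $\tau(f,f')\in B(G,\chi)$ be the class of $\bar f^{-1}\bar f'\in\GL_k(\Lambda)$.
\end{defn}

We have $\tau(f,f'')=\tau(f,f')\tau(f',f'')$. By Proposition \ref{normal}, $\tau(f,f')$ is trivial when $X(f)$ and $X(f')$ are equivalent. The next two propositions give the converse. We write $\Nrd$ for the reduced norm, with values in the centre of $\Q G$ or of $\Q_pG$.

\begin{prop}\label{norm}
If $\bar f=\bar f'$, then each $g_p$ in Lemma \ref{local} can be chosen with $\Nrd g_p=1$.
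\end{prop}

\begin{proof}
Let $S=\End_{R_p}(R_p^k)$, with radical $\rad$. Let $\mathcal I\subset S$ be the ideal of endomorphisms with image in $I_pR_p^k$. As $\bar f=\bar f'$, we have $g_p\in1+\mathcal I$. Let $\Delta$ be the set of reduced norms of the units $h\in S$ with $fh=f$. It is a compact group. It suffices to show that $\Nrd g\in\Delta$ for every unit $g\in1+\mathcal I$, since we can then replace $g_p$ by a suitable $h^{-1}g_p$.

Put
$$\mathcal A=\{\beta\varphi:\ \beta\in S,\ \varphi\in\Hom(R_p^k,J_p)\}.$$
This set is closed under left and right multiplication by $S$. By the definition of $I$, it generates $\mathcal I$ additively. If $1+\beta\varphi$ is a unit, then $1+\varphi\beta$ is a unit with the same reduced norm, and $f(1+\varphi\beta)=f$. So the units in $1+\mathcal A$ have reduced norm in $\Delta$. We show that they generate a dense subgroup of the units in $1+\mathcal I$.

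The image $\bar{\mathcal I}$ of $\mathcal I$ in $S/\rad$ is a product of some of the simple factors, which are matrix algebras over finite fields. Some element of $\mathcal A$ has a non-zero component in any given one of these. Multiplying on both sides, we see that every rank one matrix in that factor, with zero in the other factors, is the image of an element of $\mathcal A$. A general linear group over a field is generated by its elements of the form $1+a$ with $a$ of rank one. So, after multiplying $g$ by units in $1+\mathcal A$, we may assume that $g\in1+\mathcal K$, where $\mathcal K=\mathcal I\cap\rad$.

Next we check that $\mathcal A\cap\rad$ generates $\mathcal K$ additively. Choose $e\in\mathcal I$ mapping to the identity element of $\bar{\mathcal I}$. Given $a\in\mathcal K$, write $e=\sum e_i$ and $a=\sum a_j$ with $e_i,a_j\in\mathcal A$. Then
$$a=\sum_i e_ia+\sum_j(1-e)a_j,$$
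and every term lies in $\mathcal A\cap\rad$.

It follows that, for $n\ge0$, each $a\in\mathcal K\rad^n$ is a sum of elements $a_j\in\mathcal A\cap\mathcal K\rad^n$. Then
$$1+a\equiv\prod_j(1+a_j)\pmod{\mathcal K\rad^{n+1}}.$$
By induction on $n$, the element $g$ is a $p$-adic limit of products of units in $1+\mathcal A$. As $\Delta$ is closed, $\Nrd g\in\Delta$.
\end{proof}

\begin{prop}\label{global}
Suppose that $\chi\ge2$, or that $G$ satisfies the Eichler condition. Suppose that for every $p$ there is $g_p\in\GL_k(R_p)$ with $f'=fg_p$ and $\Nrd g_p=1$. Then $f'=fg$ for some $g\in\GL_k(R)$.
\end{prop}

\begin{proof}
Split $(\Q G)^k$ as $\Q J\oplus\Q M$. The automorphisms $h$ with $fh=f$ and $\Nrd h=1$ form an algebraic group over $\Q$,
$$\mathbf A=\Hom_{\Q G}(\Q M,\Q J)\rtimes\SL_{\Q G}(\Q J).$$
The second factor is a product of groups $\SL_j(D)$. Here $D$ is the endomorphism division algebra of a simple module, and $j$ is its multiplicity in $\Q J$. By (\ref{rat}), a non-trivial simple module has $j\ge\chi$. So under either hypothesis we never have $j=1$ with $D$ a totally definite quaternion algebra. Each factor is therefore trivial or has a non-compact group of real points. By strong approximation \cite[Theorem 7.12]{PR}, $\mathbf A(\Q)$ is dense in the finite ad\`elic points of $\mathbf A$.

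By semisimplicity there is $g_0\in\GL_k(\Q G)$ with $fg_0=f'$. We can arrange that $\Nrd g_0=1$, one simple factor of $\Q G$ at a time. If the corresponding module occurs in $\Q J$, multiply $g_0$ on the left by a suitable automorphism of $\Q J$. This is possible because $\Nrd(\GL_j(D))$ is the same for all $j\ge1$. If it does not occur, that component of $g_0$ is determined by $fg_0=f'$. It then equals the component of $g_p$, and so has reduced norm 1.

The set
$$U_p=\{h\in\mathbf A(\Q_p):hg_0\in\GL_k(R_p)\}$$
is open and contains $g_pg_0^{-1}$. For almost all $p$ it equals $\mathbf A(\Q_p)\cap\GL_k(R_p)$. So some $h\in\mathbf A(\Q)$ lies in every $U_p$. Take $g=hg_0$.
\end{proof}

We now look at the values of $\tau$. Write $f=(m_1,\dots,m_k)$, where the $m_i$ are the images of the basis elements. If $\chi\ge2$, then $\Q J$ has $\Q G$ as a direct summand, by (\ref{rat}). Hence $\Q I=\Q G$, and $\Lambda$ is finite.

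\begin{lem}\label{last}
Suppose that $\chi\ge2$ and that $C=M/(Rm_1+\dots+Rm_{k-1})$ is finite. For each $b\in B(G,\chi)$ there is $u\in R$ such that $f'=(m_1,\dots,m_{k-1},um_k)$ is onto and $\tau(f,f')=b$.
\end{lem}

\begin{proof}
Choose an integer $n>0$ that annihilates $C$ and $\Lambda$. Represent $b$ by a unit of $\Lambda$. Units lift along surjections of finite rings, so this unit is the image of some $u\in R$ that is invertible modulo $n$. Then $um_k$ generates $C$, and $\tau(f,f')$ is the class of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{normal} we may take $X_0=X(f_0)$. We send $X(f)$ to $\tau(f_0,f)$.

For injectivity, suppose that $\tau(f,f')$ is trivial. Since $\GL_k(R)\to K_1(R)$ is onto, we may change $f$ by an automorphism of $R^k$ so that $\bar f^{-1}\bar f'$ is trivial in $K_1(\Lambda)$. It then lies in $E_k(\Lambda)$, and so lifts to $E_k(R)$. After a second change of $f$ we have $\bar f=\bar f'$. Propositions \ref{norm} and \ref{global} now show that $X(f)$ and $X(f')$ are equivalent.

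For surjectivity, let $\chi\ge2$. By Lemma \ref{last} it suffices to find one $f$ for which $C$ is finite. Start with any $f$, with kernel $J$. The homomorphisms $\lambda\colon(\Q G)^k\to\Q G$ with $\lambda(\Q J)=\Q G$ form a non-empty Zariski open set. So one of them takes an invertible value on the last basis element, and we may rescale this value to 1. Among the $\lambda$ so normalized the condition is again open, so one of them is defined over $R$. Its kernel in $R^k$ is spanned by the first $k-1$ elements of a basis, and maps onto a subgroup of finite index in $M$. In that basis $C$ is finite.
\end{proof}

\begin{cor}\label{unique}
(i) If there is an algebraic 2-complex of Euler characteristic $\chi-1$, then there is exactly one equivalence class of Euler characteristic $\chi$.

(ii) Suppose that $G$ has a balanced presentation and satisfies the Eichler condition, and that $I$ contains the augmentation ideal when $\chi=1$. Then there is exactly one class for each $\chi\ge1$, and $G$ has the D(2) property.
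\end{cor}

\begin{proof}
(i) Adding a free summand to $F_2$, with zero boundary, gives a complex with $I=R$. So $B(G,\chi)$ is trivial. This recovers a theorem of Browning \cite{Br}.

(ii) For $\chi=1$, (\ref{rat}) shows that $I$ lies in the augmentation ideal. So $\Lambda=\Z$, and $B(G,1)$ is trivial. By (i), each class comes from the balanced presentation with trivial relators added. Apply Proposition \ref{john}.
\end{proof}

\section{Realization}

Let $\langle x_1,\dots,x_d\mid r_1,\dots,r_k\rangle$ be a presentation of $G$. Adding a new generator together with a relator killing it does not affect the hypotheses of Theorem \ref{B}. So we may assume that $d\ge3$. Let $m_i\in M$ be the class of $r_i$. The complex of the presentation is $X(f)$, with $f=(m_1,\dots,m_k)$.

\begin{lem}\label{commute}
If a word $g$ commutes with $r_j$ in $\Gamma_j$, then $g-1\in I$. If $r_j^n=1$ in $\Gamma_j$, then $n\in I$.
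\end{lem}

\begin{proof}
In the first case $(g-1)m_j$ is an $R$-linear combination of the other $m_i$. So $g-1$ is the $j$th coordinate of an element of $J$. The second case is the same.
\end{proof}

We need the following form of a lemma of Gasch\"utz.

\begin{lem}\label{gas}
Let $N$ be a finite normal subgroup of a group $\Gamma$, and suppose that $N$ is the normal closure of one element. If a coset $c\in N/[N,N]$ generates $N/[N,N]$ as a $\Z\Gamma$-module, then $N$ is the normal closure of some element of $c$.
\end{lem}

\begin{proof}
Consider the subgroups $L\le N$ that are normal in $\Gamma$ and satisfy $L[N,N]=N$. Let $\phi_L(c)$ be the number of elements of $c$ with normal closure $L$. The normal closure of any element of $c$ is such a subgroup, so
$$|L\cap[N,N]|=|L\cap c|=\sum_{L'\le L}\phi_{L'}(c).$$
By induction on $|L|$, the number $\phi_L(c)$ is the same for all generating cosets $c$. By hypothesis $\phi_N(c)>0$ for one of them.
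\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\chi=1-d+k\ge2$. By Corollary \ref{unique}(i), every complex of larger Euler characteristic is realized by adding trivial relators. By Theorem \ref{A}, it remains to show that each $b\in B(G,\chi)$ equals $\tau(f,f')$ for some $f'$ coming from a presentation. We change only the last relator.

(i) Let $N$ be the kernel of $\Gamma_k\to G$. It is finite, and it is the normal closure of $r_k$. Its abelianization is
$$C=M/(Rm_1+\dots+Rm_{k-1}).$$
Choose $u$ as in Lemma \ref{last}. By Lemma \ref{gas}, the generator $um_k$ of $C$ lifts to a normal generator of $N$. Represent this by a word $r_k'$. Then $r_1,\dots,r_{k-1},r_k'$ are defining relators for $G$. The class of $r_k'$ in $M$ differs from $um_k$ by a combination of $m_1,\dots,m_{k-1}$. This changes the basis of $M/IM$ only by elementary matrices, so the new presentation has invariant $b$.

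(ii) By Lemma \ref{commute}, $I$ contains the augmentation ideal. So $\Lambda=\Z/m$ for some $m\geq 1$, with $G$ acting trivially. Represent $b$ by an integer $q>0$ that is prime both to $m$ and to the order of $v$ in $\Gamma_k$. In $\Gamma_k$ the elements $v$ and $v^q$ are powers of each other. So we still have a presentation of $G$ after replacing $[v,w]$ by $[v^q,w]$. The class of the new relator is $(1+v+\dots+v^{q-1})m_k$, which equals $qm_k$ modulo $IM$. So the new presentation has invariant $b$.

If the presentation is efficient, then (\ref{bound}) shows that we have realized every algebraic 2-complex. Proposition \ref{john} completes the proof.
\end{proof}

\section{The D(2) property for some families of groups}

The five propositions of this section prove Theorem \ref{C}.

\begin{prop}\label{cover}
Let $\widetilde G$ be a finite group with a balanced presentation. Let $Z\neq1$ be a central subgroup contained in $[\widetilde G,\widetilde G]$. Then $G=\widetilde G/Z$ has the D(2) property. If $|Z|=2$, then algebraic 2-complexes over $G$ are classified by their Euler characteristic.
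\end{prop}

\begin{proof}
By (\ref{bound}), $H_2(\widetilde G)=0$. The five-term exact sequence then gives $H_2(G)\cong Z$. So adding $d(Z)$ generators of $Z$ to the relators of $\widetilde G$ gives an efficient presentation of $G$. Deleting the last relator leaves a quotient of $\widetilde G$, and Theorem \ref{B}(i) applies. If $|Z|=2$, then Lemma \ref{commute} shows that $\Lambda$ is a quotient of $\Z/2$. Hence $B(G,2)$ is trivial.
\end{proof}

Campbell and Robertson \cite{CR} gave a balanced presentation of $\SL_2(p)$ for every odd prime $p$. So the proposition applies to $\PSL_2(p)$ for $p\ge5$. By \cite{CHRR}, the covering group of each non-abelian simple group of order less than $10^5$ has a balanced presentation. So it also applies to all of these that have non-trivial Schur multiplier, such as $A_6$, $A_7$, $A_8$, $Sz(8)$ and $M_{12}$. Taking $\widetilde G$ to be the quaternion group of order $8n$ recovers the results of \cite{Ma1,MO} on $D_{4n}$.

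\begin{prop}
For $p\ge7$ the group $G=\SL_2(p)$ has the D(2) property, and algebraic 2-complexes over $G$ are classified by their Euler characteristic.
\end{prop}

\begin{proof}
The group $G$ has a balanced presentation and no binary polyhedral quotient. We verify the remaining hypothesis of Corollary \ref{unique}(ii). Let $V$ be a non-trivial simple $\F_\ell G$-module, for a prime $\ell$. We claim that $\dim H^2(G;V)<\dim V$. This is clear if $\ell$ does not divide $|G|$.

Suppose that $\ell$ is odd and divides $|G|$. A Sylow $\ell$-subgroup $P$ is cyclic and normally generates $G$. Hence
$$\dim H^2(G;V)\le\dim H^2(P;V)\le\dim V^P<\dim V.$$

Suppose that $\ell=2$. A Sylow 2-subgroup is quaternion, so the 2-primary Tate cohomology of $G$ has period 4. By Tate duality, $\dim H^2(G;V)=\dim H^1(G;V^*)$. The centre acts trivially on $V^*$, and $V^*$ has no non-zero fixed vector. So $H^1(G;V^*)=H^1(\PSL_2(p);V^*)$. Now $\PSL_2(p)$ is generated by an involution $s$ and one further element. The value of a cocycle on $s$ lies in $\ker(1+s)$, which is a proper subspace of $V^*$. So the cocycles have dimension less than $2\dim V$, while the coboundaries have dimension $\dim V$. This proves the claim.

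Take $\chi=1$. If $IV=0$, then Lemma \ref{cock} gives
$$\dim V=\dim H^0(G;V)-\dim H^1(G;V)+\dim H^2(G;V)\le\dim H^2(G;V),$$
which contradicts the claim. So $G$ acts trivially on every simple $\Lambda$-module. It therefore acts on each finite module $\Lambda/n\Lambda$ through a soluble quotient. Since $G$ is perfect, it acts trivially on each of these, and hence on $\Lambda$.
\end{proof}

For the remaining families we use a standard test for efficiency. Let $W=F/\mathbf R$ be finite, with $F$ free of rank $t$, and put
$$E_W=\mathbf R/[\mathbf R,F]\mathbf R^p .$$
By Hopf's formula, $\dim E_W=t+\dim(H_2(W)\otimes\F_p)$. So a set of defining relators that is linearly independent in $E_W$ gives an efficient presentation. If $V$ is elementary abelian and $F$ is free on a basis of $V$, then $E_V$ has a basis consisting of the $p$th powers of the generators and one commutator for each pair of generators.

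\begin{prop}
Let $G=\langle x_1,\dots,x_d\mid s_1,\dots,s_l\rangle$ be any finite group. If $\lfloor r/4\rfloor^2>dr+l$, then $W=G\times(\Z/p)^r$ has the D(2) property.
\end{prop}

\begin{proof}
Put $V=(\Z/p)^r$ and $n=\lfloor r/4\rfloor$. Take a basis of $V$, and name $4n$ of its elements $a_i,b_i,a_i',b_i'$ for $1\le i\le n$. Put $c_{ij}=[a_i,b_j]$. There are $dr+l$ words $z$ of the form $s_h$, or of the form $[x_h,v]$ with $v$ a basis element. Assign distinct pairs $(i(z),j(z))$ to these words. At least one pair is left unassigned.

Let $\Gamma$ be generated by the $x_h$ and the basis elements, subject to these relators:

(1) $v^p$, for each basis element $v$;

(2) $[v,w]$, for each pair of basis elements other than the pairs $\{a_i,b_j\}$ and $\{a_i',b_j'\}$;

(3) $c_{ij}[a_i',b_j']^{-1}$, for all $i,j$;

(4) $z\,c_{i(z)j(z)}^{-1}$, for each word $z$.

Let $T\le\Gamma$ be generated by the basis elements. By (2), $c_{ij}$ commutes with every basis element other than the $a$'s and $b$'s. By (2) and (3), it commutes with these too. So $T$ is finite, and $N=[T,T]$ is an elementary abelian $p$-group, central in $T$.

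By (4), conjugation by $x_h$ multiplies each basis element by an element of $N$. So $x_h$ normalizes the finite group $T$ and centralizes $N$. Also by (4), $\Gamma/T$ is a quotient of $G$. Thus $\Gamma$ is finite and $N$ is central in $\Gamma$. Killing the $c_{ij}$ shows that $\Gamma/N=W$. Hence $N$ is the quotient of $E_W$ by the span of the relators (1)--(4).

Killing the $x_h$ gives a surjection $E_W\to E_V$ that sends each word $z$ to zero. The images of (1)--(4) are therefore linearly independent in $E_V$. They do not span $E_V$, because a pair was left unassigned. So (1)--(4) are independent in $E_W$, and $N\ne1$.

Adding a basis of $N$ to the relators now gives an efficient presentation of $W$. It has more relators than generators, since $H_2(W)\ne0$. Deleting the last relator leaves a quotient of $\Gamma$. Apply Theorem \ref{B}(i).
\end{proof}

Let $\mathcal E_p$ be the class of non-trivial finite $p$-groups $G$ that have a presentation with $d(G)$ generators and $\dim H_2(G;\F_p)$ relators. By the universal coefficient theorem, these are precisely the efficient presentations on $d(G)$ generators.

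\begin{prop}
If $G,H\in\mathcal E_p$ and $e\ge1$, then $G\times H$ and $G\wr\Z/p^e$ lie in $\mathcal E_p$ and have the D(2) property. Every Sylow subgroup of a symmetric group has the D(2) property.
\end{prop}

\begin{proof}
Take such presentations of $G$ and $H$, with generators $x_i$ and $y_j$.

Present $G\times H$ by the relators of $G$, those of $H$, and the commutators $[x_i,y_j]$. By the K\"unneth formula this has the required size. It has more relators than generators. Modulo the other relators, each $x_i$ commutes with any given relator of $H$, and each $y_j$ with any given relator of $G$. The element $x_1$ has finite order without the relator $[x_1,y_1]$. So Theorem \ref{B}(ii) applies.

Put $n=p^e$. Present $G\wr\Z/n$ on the $x_i$ and a generator $t$. The relators are those of $G$, the word $t^n$, and the commutators $[x_i,t^hx_jt^{-h}]$. We take all $i,j$ for $0<h<n/2$, and we take $i\le j$ for $h=n/2$ if $n$ is even. By Nakaoka's theorem \cite{Na},
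$$H_*(G\wr\Z/n;\F_p)\cong H_*\big(\Z/n;H_*(G;\F_p)^{\otimes n}\big).$$
The module $H_1(G^n;\F_p)$ is free over $\F_p[\Z/n]$. So in degree 2 we get one dimension from $H_2(\Z/n;\F_p)$, together with the coinvariants of $H_2(G^n;\F_p)$. These have one dimension for each relator of $G$ and one for each listed commutator. Hence the presentation has the required size, and it has more relators than generators.

The generator $t$ commutes with $t^n$. Modulo the other relators, $tx_it^{-1}$ commutes with any given relator of $G$. These elements normally generate the group. Theorem \ref{B}(ii) applies, with the relator $[x_1,tx_1t^{-1}]$.

A Sylow $p$-subgroup of a symmetric group is a direct product of iterated wreath products of $\Z/p$. This proves the last statement for the non-cyclic ones. For cyclic groups it is well known, and follows from Lemma \ref{commute} and Corollary \ref{unique}(ii).
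\end{proof}

\begin{prop}
An extraspecial group of order $p^{2s+1}$, with $s\ge2$, has the D(2) property.
\end{prop}

\begin{proof}
Such a group $W$ is a central product of $s$ non-abelian groups $\langle x_i,y_i\rangle$ of order $p^3$. We may take all the $[x_i,y_i]$ to be equal, and $x_i^p=y_i^p=1$ for $i<s$. Consider the following relations:

(1) $[u,v]=1$, for generators $u,v$ belonging to different factors;

(2) $[x_i,y_i]=[x_1,y_1]$, for $i>1$;

(3) for each generator $u$ of the $i$th factor, the relation expressing $u^p$ as a power of $[x_i,y_i]$, with exponent 0 when $i<s$.

Since $s\ge2$, relations (1) and (2) make $[x_1,y_1]$ central. As $x_1^p=1$, this element has order dividing $p$. So the relations define $W$. They are independent in $E_V$, where $V=(\Z/p)^{2s}$, and hence in $E_W$. The presentation is therefore efficient, and it has more relators than generators.

By (1), each generator commutes with the relators of type (3) belonging to any other factor. Also $x_1^p=1$ holds without the relator $[x_1,x_2]$. Apply Theorem \ref{B}(ii).
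\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMN} L. Bartholdi, M. R. Bridson, R. Mikhailov, J. Nicholson, {\it Two-generator presentations with a relation gap}, arXiv:2610.23637.

\bibitem{Ba} H. Bass, {\it Algebraic K-theory}, Benjamin (1968).

\bibitem{Br} W. J. Browning, {\it Homotopy types of certain finite CW-complexes with finite fundamental group}, thesis, Cornell University (1978); {\it Truncated projective resolutions over a finite group}, ETH preprint (1979).

\bibitem{CHRR} C. M. Campbell, G. Havas, C. Ramsay, E. F. Robertson, {\it Nice efficient presentations for all small simple groups and their covers}, LMS J. Comput. Math. 7 (2004) 266--283.

\bibitem{CR} C. M. Campbell, E. F. Robertson, {\it A deficiency zero presentation for $SL(2,p)$}, Bull. London Math. Soc. 12 (1980) 17--20.

\bibitem{ES} J. D. P. Evans, R. Sanchez Galan, {\it Syzygy computations and the D(2)-problem for the metacyclic group $G(p,3)$}, arXiv:2607.15822.

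\bibitem{GL} M. Gutierrez, M. P. Latiolais, {\it Partial homotopy type of finite two-complexes}, Math. Z. 207 (1991) 359--378.

\bibitem{Ham} I. Hambleton, {\it Two remarks on Wall's D2 problem}, Math. Proc. Cambridge Philos. Soc. 167 (2019) 361--368.

\bibitem{Har} J. Harlander, {\it Closing the relation gap by direct product stabilization}, J. Algebra 182 (1996) 511--521.

\bibitem{HN} T. Hofmann, J. Nicholson, {\it Exotic presentations of quaternion groups and Wall's D2 problem}, arXiv:2507.15999.

\bibitem{Iv} S. V. Ivanov, {\it A six-cell counterexample to Wall's D(2) problem and its covers}, arXiv:2612.00660.

\bibitem{DJ} D. L. Johnson, {\it Minimal relations for certain wreath products of groups}, Canad. J. Math. 22 (1970) 1005--1009.

\bibitem{Jo} F. E. A. Johnson, {\it Stable modules and the D(2)-problem}, London Math. Soc. Lecture Note Ser. 301 (2003).

\bibitem{La} M. P. Latiolais, {\it Homotopy and homology classification of 2-complexes}, in: Two-dimensional homotopy and combinatorial group theory, London Math. Soc. Lecture Note Ser. 197 (1993) 97--124.

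\bibitem{Lu} M. Lustig, {\it Nielsen equivalence and simple homotopy type}, Proc. London Math. Soc. 62 (1991) 537--562.

\bibitem{Ma1} W. H. Mannan, {\it The D(2) property for $D_8$}, Algebr. Geom. Topol. 7 (2007) 517--528.

\bibitem{Ma2} W. H. Mannan, {\it Realizing algebraic 2-complexes by cell complexes}, Math. Proc. Cambridge Philos. Soc. 146 (2009) 671--673.

\bibitem{MO} W. H. Mannan, S. O'Shea, {\it Minimal algebraic complexes over $D_{4n}$}, Algebr. Geom. Topol. 13 (2013) 3287--3304.

\bibitem{Me} W. Metzler, {\it \"Uber den Homotopietyp zweidimensionaler CW-Komplexe und Elementartransformationen bei Darstellungen von Gruppen durch Erzeugende und definierende Relationen}, J. Reine Angew. Math. 285 (1976) 7--23.

\bibitem{Na} M. Nakaoka, {\it Homology of the infinite symmetric group}, Ann. of Math. 73 (1961) 229--257.

\bibitem{Ni} J. Nicholson, {\it On CW-complexes over groups with periodic cohomology}, arXiv:1905.12018.

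\bibitem{OAI} OpenAI, {\it A counterexample to Wall's D(2) problem}, preprint (2026), github.com/openai/math.

\bibitem{PR} V. Platonov, A. Rapinchuk, {\it Algebraic groups and number theory}, Academic Press (1994).

\bibitem{Va} L. N. Vaserstein, {\it On the stabilization of the general linear group over a ring}, Math. USSR Sb. 8 (1969) 383--400.

\bibitem{Wall} C. T. C. Wall, {\it Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965) 56--69.

\end{thebibliography}

\end{document}
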